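\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\UW}{UW}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Sharp local-to-global bounds for Urysohn width}
\author{Claude}
\date{Autonomous unpublished manuscript}


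\begin{abstract}
We study the Urysohn widths of a compact Riemannian manifold whose unit balls are close to low-dimensional complexes. If the unit balls have small $1$-width, then the $q$-width of the manifold is $O(1+\beta^{1/(q+1)})$, where $\beta$ is the first Betti number, and this exponent is optimal. Small local $2$-width gives no bound, whatever the topology: every compact $n$-manifold carries metrics of arbitrarily large $(n-1)$-width whose unit balls have arbitrarily small $2$-width. These results settle two problems of Balitskiy and Berdnikov, whose estimate was linear in $\beta$ and whose metrics on spheres were locally close to complexes of dimension about $\log_2 n$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A theorem of Guth~\cite{guth2017} says that a closed Riemannian $n$-manifold whose unit balls have small volume lies close to an $(n-1)$-dimensional complex. Liokumovich, Lishak, Nabutovsky, and Rotman~\cite{llnr} extended it to metric spaces and Hausdorff content, and short proofs were found by Papasoglu~\cite{papasoglu} and Nabutovsky~\cite{nabutovsky}. In all these results, closeness to a complex has the following meaning (see~\cite{gromov1983, gromov1988}).

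\begin{definition}
\label{def:width}
For a compact metric space $X$, the \emph{Urysohn $d$-width} $\UW_d(X)$ is the infimum of those $w$ for which $X$ admits a continuous map to a simplicial complex of dimension at most $d$ with all fibers of diameter at most $w$.
\end{definition}

Our manifolds are smooth and connected, and they may have boundary unless we call them closed. Balls are closed unless we call them open. Subsets always carry the restriction of the ambient distance.

Guth asked whether the width of a manifold can be estimated from the widths of its unit balls~\cite[Question~5.3]{guth2017}. Balitskiy and Berdnikov~\cite{bb} showed that in general it cannot, and began to investigate the role of topology. They proved three theorems.
\begin{itemize}
  \item If all unit balls of a closed manifold $M$ have $1$-width less than $1/15$, then $\UW_1(M) < \dim H_1(M;\Z/2)+1$.
  \item There are closed $n$-manifolds, of complicated topology, with $\UW_{n-1} \ge 1$ and with unit balls of arbitrarily small $1$-width.
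  \item The $n$-dimensional ball, sphere, and torus have metrics with $\UW_{n-1} \ge 1$ and with unit balls of arbitrarily small $\lceil \log_2(n+1) \rceil$-width. The case of $S^3$ is due to Guth~\cite[Section~4]{guth2017}.
\end{itemize}
Their paper ends with two problems, which we paraphrase.

\begin{question}[{\cite[Question~5.1]{bb}}]
\label{ques:betti}
How fast can the $1$-width of a surface with small local $1$-width grow with its first Betti number $\beta$? The examples of~\cite{bb} give $\beta^{1/2}$, and the upper bound is linear.
\end{question}

\begin{question}[{\cite[Question~5.2]{bb}}]
\label{ques:sphere}
Let $n \ge 4$. From which $d$ on does small local $d$-width of a metric on $S^n$ fail to bound its $(n-1)$-width? The theorems above place the threshold between $2$ and $\lceil \log_2(n+1) \rceil$.
\end{question}

To our knowledge, neither gap has been narrowed since. The linear estimate is discussed further by Alpert, Banerjee, and Papasoglu~\cite{abp}. Related bounds on the $1$-width under macroscopic curvature assumptions, due to Alpert, Balitskiy, and Guth~\cite{abg} and to Isley~\cite{isley}, are also linear in the Betti number.

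We answer both questions. Our first theorem shows that the answer to Question~\ref{ques:betti} is $\beta^{1/2}$. It holds in all dimensions and covers the higher widths as well.

\begin{theorem}
\label{thm:betti}
Let $M$ be a compact Riemannian manifold, let $\beta = \dim H_1(M;\Q)$, and let $0 < \eps \le 2/3$. If all unit balls of $M$ have $1$-width less than $\eps$, then for every integer $q \ge 1$
\[
\UW_q(M) \le 30\,\eps + 240\,(q+1)\,\eps\, \beta^{1/(q+1)}.
\]
In particular, $\UW_1(M) \le 30\,\eps + 480\,\eps \sqrt{\beta}$.
\end{theorem}

The rational Betti number is at most the one with $\Z/2$ coefficients, so the estimate holds for the latter too. The exponent $1/(q+1)$ is optimal for every $\eps$ and all $1 \le q < \dim M$. This follows from the examples of~\cite{bb}; see Proposition~\ref{prop:sharp}.

Our second theorem shows that the threshold in Question~\ref{ques:sphere} is $2$, independently of $n$. The same is true with any compact manifold in place of the sphere, even within a given conformal class.

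\begin{theorem}
\label{thm:two}
Let $(M^n, g_0)$ be a compact Riemannian manifold, and let $\eps > 0$. There is a Riemannian metric $g$ conformal to $g_0$ such that
\begin{enumerate}
  \item every unit ball $B$ of $(M,g)$ has $\UW_2(B) < \eps$;
  \item $\dist_g(x,y) \ge \dist_{g_0}(x,y) - \eps$ for all $x,y \in M$.
\end{enumerate}
In particular, every conformal class on $M$ contains metrics that satisfy \textup{(1)} and have arbitrarily large $(n-1)$-width.
\end{theorem}

Together the two theorems decide Guth's question on each fixed compact manifold $M^n$. For $1 \le d \le q \le n-1$, sufficiently small local $d$-width implies a bound on $\UW_q(M)$, uniform over all metrics, if and only if $d=1$.

\section{Bounding width from above}
\label{sec:tools}

We collect here the results that we use without proof in Theorems~\ref{thm:betti} and~\ref{thm:two}.

The \textbf{first tool} is the map to the nerve of a cover, which gives the following standard fact.

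\begin{lemma}
\label{lem:nerve}
If a compact metric space $X$ has an open cover of multiplicity at most $d+1$ by sets of diameter at most $w$, then $\UW_d(X) \le w$.
\end{lemma}

The \textbf{second tool} is the inequality of~\cite{llnr, papasoglu}, with the constant from~\cite[Theorem~1.4]{nabutovsky}. The \emph{Hausdorff content} $\HC_m(X)$ is the infimum of $\sum_i r_i^m$ over all covers of $X$ by balls of radii $r_i$.

\begin{theorem}
\label{thm:content}
For every compact metric space $X$ and every integer $m \ge 1$,
\[
\UW_{m-1}(X) \le 8m \HC_m(X)^{1/m}.
\]
\end{theorem}

The \textbf{third tool} is Goodwillie's form of the higher Blakers--Massey theorem. It will supply the covers needed in Theorem~\ref{thm:two}. A pair $(H,U)$ is \emph{$c$-connected} if every map $(D^l, \partial D^l) \to (H,U)$ with $0 \le l \le c$ can be deformed into $U$ relative to $\partial D^l$. A map is $c$-connected if its mapping cylinder is $c$-connected relative to the source. For a finite set $S$, an \emph{$S$-cube} is a functor from the poset of subsets of $S$ to topological spaces.

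\begin{theorem}[{\cite[Theorem~2.5]{goodwillie}}]
\label{thm:bm}
Let $\mathcal X$ be an $S$-cube, $S \ne \varnothing$. Suppose that for each nonempty $T \subset S$ the canonical map
\[
\hocolim_{T' \subsetneq T} \mathcal X(T') \to \mathcal X(T)
\]
is $c(T)$-connected, and that $c(T') \le c(T)$ whenever $T' \subset T$. Then the canonical map
\[
\mathcal X(\varnothing) \to \holim_{\varnothing \ne T \subset S} \mathcal X(T)
\]
is $c$-connected, where $c$ is the minimum of $1 - |S| + \sum_\alpha c(T_\alpha)$ over all partitions $\{T_\alpha\}$ of $S$ into nonempty sets.
\end{theorem}

\section{Width estimates from the first Betti number}
\label{sec:betti}

Throughout the proof of Theorem~\ref{thm:betti}, let $M$, $\beta$, and $\eps$ be as in its statement. We slice $M$ by the distance from a base point, and we form loops out of two shortest paths and an arc in a slice. This method comes from~\cite[Appendix~1]{gromov1983} and~\cite[Section~1]{guth2005}, and it is the one used in~\cite{bb}. Detecting such a loop by a dual class supported near one of its geodesic sides is an idea from~\cite{abg}. In~\cite{bb, abg} the Betti number is used to bound each slice separately. We show that loops coming from different slices are independent too, so that $\beta$ small balls cover the large components of all slices at once. Theorem~\ref{thm:content} then applies.

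We start with the dual classes.

\begin{lemma}
\label{lem:cocycle}
Let $\gamma : [-3\eps/2, 3\eps/2] \to M$ be a shortest path of unit speed, and let $O$ be the open ball of radius $3\eps/2$ around $\gamma(0)$. There is a continuous map $u : M \to \R/\Z$, vanishing outside $O$, such that the loop $u \circ \gamma$ has nonzero degree.
\end{lemma}

\begin{proof}
Let $B \supset O$ be the unit ball around $\gamma(0)$. Take a map $\pi$ from $B$ to a finite graph $Y$ with fibers of diameter less than $\eps$. By compactness, we can subdivide $Y$ so that the preimage of the closed star of every vertex has diameter less than $\eps$. We also make the points $\pi(\gamma(\pm 3\eps/2))$ vertices. Since $\gamma$ is a shortest path, no closed star meets both of the sets
\[
A_- = \pi(\gamma([-3\eps/2,-\eps/2])), \qquad A_+ = \pi(\gamma([\eps/2, 3\eps/2])).
\]
Let $\varphi : Y \to [0,1]$ be linear on edges, equal to $1$ at the vertices whose closed stars meet $A_+$, and equal to $0$ at the other vertices. Then $\varphi = 1$ on every closed edge meeting $A_+$, and $\varphi = 0$ on every closed edge meeting $A_-$. The path $\varphi \circ \pi \circ \gamma$ runs from $0$ to $1$.

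For each closed edge $e$ on which $\varphi$ is not constant, let $\varphi_e : Y \to \R/\Z$ be $\varphi \bmod 1$ on $e$ and $0$ elsewhere. These maps are continuous, and their sum is $\varphi \bmod 1$. So the degrees of the loops $\varphi_e \circ \pi \circ \gamma$ add up to $1$, and we can fix $e$ for which the degree is nonzero. This edge meets the image of $\pi \circ \gamma$ and misses $A_\pm$. Hence the compact set $\pi^{-1}(e)$ contains a point $\gamma(t)$ with $|t| < \eps/2$. Having diameter less than $\eps$, it lies in $O$. Let $u$ be $\varphi_e \circ \pi$, extended by zero.
\end{proof}

Fix $p \in M$ and put $r = \dist(p, \cdot)$. By a \emph{piece} we mean a connected component of one of the open shells
\[
\{x \in M : |r(x) - l\eps/4| < \eps/4\}, \qquad l = 0,1,2,\ldots
\]
The pieces are open and path-connected, they cover $M$ with multiplicity at most $2$, and any two values of $r$ on a piece differ by less than $\eps/2$. Call a piece \emph{wide} if its diameter exceeds $15\eps$, and let $\Omega$ be the union of all wide pieces.

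\begin{proposition}
\label{prop:wide}
If $x_1, \ldots, x_N \in \Omega$ have pairwise distances at least $15\eps$, then $N \le \beta$.
\end{proposition}

\begin{proof}
Put $r_j = r(x_j)$, and number the points so that $r_1 \le \ldots \le r_N$. A wide piece containing $x_j$ has a point farther than $15\eps/2$ from $x_j$. Follow a path from $x_j$ to this point inside the piece, and stop when the distance from $x_j$ first equals $15\eps/2$. Call the resulting arc $\sigma_j$ and its endpoint $y_j$. Choose shortest paths $\eta_j$ and $\eta_j'$ from $p$ to $x_j$ and $y_j$. Together with $\sigma_j$ they form a loop $\ell_j$.

We have $15\eps/2 \le r_j + r(y_j) < 2r_j + \eps/2$, so $r_j > 7\eps/2$. Thus $\eta_j$ contains a segment $\gamma_j$ of length $3\eps$ on which $r$ runs from $r_j - 7\eps/2$ to $r_j - \eps/2$. Let $O_j$ and $u_j$ be the open ball and the map that Lemma~\ref{lem:cocycle} assigns to $\gamma_j$. Every $w \in O_j$ satisfies
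\begin{equation}
\label{eq:ball}
r_j - 7\eps/2 < r(w) < r_j - \eps/2, \qquad \dist(w, x_j) < 7\eps/2.
\end{equation}

\textbf{Observation 1.} If $r(z) < r_j + \eps/2$ and $\dist(z,x_j) \ge 15\eps/2$, then every shortest path from $p$ to $z$ misses $O_j$. Indeed, a point $w \in O_j$ on such a path would have $\dist(z,w) = r(z) - r(w) < 4\eps$ by~\eqref{eq:ball}, giving $\dist(z,x_j) < 4\eps + 7\eps/2 = 15\eps/2$.

\textbf{Observation 2.} The degree of $u_j \circ \ell_j$ is nonzero. The bounds on $r$ in~\eqref{eq:ball} show that $O_j$ misses $\sigma_j$ and $\eta_j \setminus \gamma_j$. It misses $\eta_j'$ by Observation~1 with $z = y_j$. So only $\gamma_j$ contributes to the degree.

\textbf{Observation 3.} If $i<j$, then $u_j$ vanishes on $\ell_i$. Every point $z$ of $\sigma_i$ is within $15\eps/2$ of $x_i$, so $\dist(z,x_j) \ge 15\eps/2$. Also $r(z) < r_i + \eps/2 \le r_j + \eps/2$. Hence $\sigma_i$ misses $O_j$ by~\eqref{eq:ball}, and $\eta_i$ and $\eta_i'$ miss $O_j$ by Observation~1.

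The matrix $\big(\deg (u_j \circ \ell_i)\big)_{i,j}$ is therefore triangular with nonzero diagonal. So the loops $\ell_1, \ldots, \ell_N$ are linearly independent in $H_1(M;\Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
Take a maximal collection $x_1, \ldots, x_N$ as in Proposition~\ref{prop:wide}. Then $N \le \beta$, and the balls of radius $15\eps$ around these points cover $\Omega$. The compact set $M \setminus \Omega$ is covered by finitely many pieces $V_1, \ldots, V_s$ of diameter at most $15\eps$. Pick points $v_a \in V_a$. Choose a partition of unity $\psi_0, \psi_1, \ldots, \psi_s$ on $M$, with $\psi_0$ supported in $\Omega$ and $\psi_a$ supported in $V_a \setminus \{x_1, \ldots, x_N\}$ for $a \ge 1$.

Regard $M$ as a subset of the Banach space $C(M)$ through the isometric embedding $x \mapsto \dist(x,\cdot)$, and set
\[
\Phi(x) = \psi_0(x)\, x + \sum_{a=1}^s \psi_a(x)\, v_a, \qquad X = \Phi(M).
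\]
The map $\Phi$ moves each point by at most $15\eps$, so $\UW_q(M) \le \UW_q(X) + 30\eps$.

Since $\Phi(x_j) = x_j$, the set $\Phi(\Omega)$ is covered by $N$ balls of radius $30\eps$ centered in $X$. Outside $\Omega$ the function $\psi_0$ vanishes, and at most two of the other $\psi_a$ are nonzero at any point. So $\Phi(M \setminus \Omega)$ lies in a finite union of straight segments. As $q + 1 \ge 2$, this part contributes nothing to $\HC_{q+1}$. Thus
\[
\HC_{q+1}(X) \le \beta\, (30\eps)^{q+1},
\]
and Theorem~\ref{thm:content} gives $\UW_q(X) \le 240\,(q+1)\,\eps\,\beta^{1/(q+1)}$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:wide} also gives the linear estimate $\UW_1(M) \le 15\eps \max(\beta,1)$, which is better for small $\beta$. Indeed, a piece of larger diameter would be wide and, being connected, would contain $\beta+1$ points at pairwise distances at least $15\eps$.
\end{remark}

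It remains to check that the exponent is optimal. For $q=n-1$ this is essentially~\cite[Remark~4.4]{bb}, and the other cases follow by taking products.

\begin{proposition}
\label{prop:sharp}
Let $1 \le q < n$ and $0< \eps \le 2/3$. There are a constant $c>0$ and closed Riemannian $n$-manifolds with arbitrarily large $\beta$, whose unit balls have $1$-width less than $\eps$, and whose $q$-width is at least $c\,\beta^{1/(q+1)}$.
\end{proposition}

\begin{proof}
We quote two facts from~\cite{bb}. First, the proof of~\cite[Theorem~1.4]{bb} produces a closed oriented $(q+1)$-manifold $P$ whose unit balls have $1$-width less than $\eps/2$, together with a $1$-Lipschitz map of nonzero degree to a flat torus $\R^{q+1}/\Lambda$ of convexity radius at least $1$. Second, if a space has a $1$-Lipschitz map to a manifold of convexity radius at least $\rho$, and this map is nonzero on $H_{q+1}$, then the space has $q$-width at least $\rho$~\cite[Corollary~2.3]{bb}.

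For an integer $k \ge 1$, pull back the covering $\R^{q+1}/k\Lambda \to \R^{q+1}/\Lambda$ to $P$. Let $P_k$ be a component of the result that maps to $\R^{q+1}/k\Lambda$ with nonzero degree. Nonzero vectors of $\Lambda$ have length at least $4$, so distinct points in a fiber of $P_k \to P$ are at least $4$ apart. Hence this covering preserves distances on unit balls. Let $M_k = P_k$ if $n = q+1$. Otherwise let $M_k$ be the product of $P_k$ with a round $(n-q-1)$-sphere of diameter $\eps/2$.

The unit balls of $M_k$ have $1$-width less than $\eps$, and $\UW_q(M_k) \ge k$ by the second fact. Lifting a triangulation of $P$ and counting edges shows that the first Betti number of $M_k$, over any field, is at most $Ck^{q+1}$, with $C$ independent of $k$. It tends to infinity with $k$ by Theorem~\ref{thm:betti}.
\end{proof}

\section{Metrics of small local \texorpdfstring{$2$}{2}-width}
\label{sec:two}

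We keep the outline of the constructions in~\cite[Section~4]{guth2017} and~\cite[Section~4]{bb}. The manifold is stretched over a large simplex, so that each unit ball stays far from some facet, and each facet comes with its own low-dimensional approximation, valid away from that facet. In~\cite{bb} the simplex is a factor of the approximating complex, and reducing this factor recursively costs $\log_2 n$ dimensions. Here we map $M$ to a Euclidean space that includes the directions of the simplex. Away from the $i$th facet we require the image to miss the codimension $3$ skeleton of a fine grid, chosen separately for each $i$. The main step is to meet all these requirements with one map.

\subsection{Avoiding several sets of codimension three}

Let $\triangle$ be a simplex of dimension $k \ge 1$ with vertex set $S = \{0, \ldots, k\}$, and let $\partial_i \triangle$ be the facet opposite to the vertex $i$. The next lemma is an application of Theorem~\ref{thm:bm} of the kind familiar in the theory of multiple disjunction; compare~\cite{gk}.

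\begin{lemma}
\label{lem:disjunction}
Let $C_0, \ldots, C_k \subset \R^N$ be closed sets. Suppose that for each nonempty $T \subset S$ the set $\bigcap_{i \in T} C_i$ lies in a countable union of affine subspaces of codimension at least $3|T|$. For an open set $Q \subset \R^N$, consider the space of continuous maps
\[
H(Q) = \{ h : \triangle \to Q \ \mid\ h(\partial_i \triangle) \cap C_i = \varnothing \text{ for all } i \in S\},
\]
and identify its subspace of constant maps with $U(Q) = Q \setminus \bigcup_{i \in S} C_i$. Then the pair $(H(Q),U(Q))$ is $(k+2)$-connected.
\end{lemma}

\begin{proof}
The open sets $\mathcal X(T) = Q \setminus \bigcup_{i \notin T} C_i$ and their inclusions form an $S$-cube with $\mathcal X(\varnothing) = U(Q)$. The nerve of the poset of nonempty subsets of $T$ is the barycentric subdivision of the face $\triangle^T \subset \triangle$ spanned by $T$. So, by definition, $\holim_{T \ne \varnothing} \mathcal X(T)$ is the space of maps $h : \triangle \to Q$ with $h(\triangle^T) \subset \mathcal X(T)$ for all nonempty $T$. This space is $H(Q)$, and the canonical map from $\mathcal X(\varnothing)$ is the inclusion of the constants.

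Fix a nonempty $T \subset S$. The sets $\mathcal X(T')$ with $T' \subsetneq T$ are the intersections of the open sets $\mathcal X(T \setminus \{i\})$, $i \in T$. Their homotopy colimit is therefore equivalent, by the canonical map~\cite[Proposition~4G.2]{hatcher}, to the union
\[
\bigcup_{i \in T} \mathcal X(T \setminus \{i\}) = \mathcal X(T) \setminus \bigcap_{i \in T} C_i .
\]
A map of a disk of dimension less than $3|T|$ misses $\bigcap_{i \in T} C_i$ after a smooth approximation and a small generic translation. So the inclusion of this open subset into $\mathcal X(T)$ is $(3|T|-1)$-connected, and in particular $2|T|$-connected. Apply Theorem~\ref{thm:bm} with $c(T) = 2|T|$. Every partition of $S$ gives the value $1 - |S| + 2|S| = k+2$.
\end{proof}

Our sets $C_i$ will be parts of the codimension $3$ skeleta of cubical grids. It is classical that the complement of such a skeleton is nearly two-dimensional. We need this in the following form.

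\begin{lemma}
\label{lem:grid}
Let $N \ge 3$ and $a>0$, and let $L \subset \R$ be a translate of $a\Z$. Let $D \subset \R^N$ be the set of points with at least three coordinates in $L$. Then $\R^N \setminus D$ is covered by three open sets all of whose connected components have diameter at most $a\sqrt N$.
\end{lemma}

\begin{proof}
For $z \in \R^N$, list the numbers $\dist(z_l, L)$ in increasing order as $d_1(z) \le \ldots \le d_N(z)$, and put $d_0 = 0$. Outside $D$ we have $d_3 > 0$, so the open sets $\{d_c < d_{c+1}\}$, $c = 0,1,2$, cover $\R^N \setminus D$. On a component of $\{d_c < d_{c+1}\}$, the set $I$ of indices of the $c$ smallest distances is constant. For $l \in I$ we have $\dist(z_l,L) < a/2$, so $z_l \notin L + a/2$. For $l \notin I$ we have $\dist(z_l, L) > 0$, so $z_l \notin L$. Hence on this component each coordinate stays in an interval of length $a$.
\end{proof}

\subsection{Conformal shortcuts}

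The map given by Lemma~\ref{lem:disjunction} may be very folded, and a connected set with small image may be large in the pulled-back length metric. We correct this by adding shortcuts, in the spirit of the approximation theorem of Ferry and Okun~\cite{fo}.

\begin{lemma}
\label{lem:shortcuts}
Let $(M,g_0)$ be a compact Riemannian manifold of dimension at least $3$, let $F : M \to \R^N$ be continuous, and let $\delta>0$. Let $\{W_j\}$ be a finite family of nonempty connected open subsets of $M$ with $\diam F(W_j) \le \delta$. There is a metric $g$ conformal to $g_0$ such that
\begin{enumerate}
  \item $\diam_g W_j \le 17\delta$ for all $j$;
  \item $|F(x) - F(y)| \le \dist_g(x,y) + \delta$ for all $x,y \in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By uniform continuity, there is a constant multiple $g_1$ of $g_0$ such that $\dist_{g_1}(x,y) \le \delta$ implies $|F(x) - F(y)| \le \delta$. In each $W_j \setminus \partial M$ draw a closed curve through a sufficiently fine finite net, and put these curves in general position. Since $\dim M \ge 3$, we obtain pairwise disjoint smoothly embedded circles $A_j \subset W_j \setminus \partial M$ such that every point of $W_j$ is within $g_1$-distance $\delta$ of $A_j$.

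Let $s$ be the $g_1$-distance to $A = \bigcup_j A_j$. Choose $\rho_0 \in (0, \delta]$ so small that $\{s \le \rho_0\}$ is a tubular neighborhood of $A$ in the interior of $M$, and its component around $A_j$ lies in $W_j$. Consider the pairs of points of $\{s \ge \rho_0\}$ at $g_1$-distance at most $3\delta$. By general position, each such pair is joined by a path of $g_1$-length less than $4\delta$ that misses $A$. The same path, slightly extended, serves all nearby pairs. The set of pairs is compact, so there is $\rho \in (0,\rho_0)$ for which all these paths can be chosen in $\{s > \rho\}$.

Set $g = \lambda(s)^2 g_1$, where $\lambda$ is a smooth positive function on $[0,\infty)$ with the following properties:
\begin{itemize}
  \item $\lambda = 1$ on $[\rho,\infty)$;
  \item $\lambda \ge 1$ on $[\rho/2,\rho]$, and $\int_{\rho/2}^{\rho} \lambda = \delta$;
  \item $\lambda \le 1$ on $[0,\rho/2]$, and near $0$ it equals a constant so small that every $A_j$ has $g$-length at most $\delta$.
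\end{itemize}

To prove (1), take $x,y$ with $\dist_{g_1}(x,y) \le \delta$. Each of them reaches $\{s \ge \rho_0\}$ along a radial segment, possibly trivial, of $g_1$-length at most $\delta$ and of $g$-length at most $\int_0^{\rho_0} \lambda \le 2\delta$. The two points reached are at $g_1$-distance at most $3\delta$. So they are joined by a path of length less than $4\delta$ in the region $\{s>\rho\}$, where $g = g_1$. Thus $\dist_g(x,y) \le 8\delta$. In particular, $W_j$ lies within $g$-distance $8\delta$ of $A_j$, and $\diam_g W_j \le 8\delta + \delta + 8\delta$.

To prove (2), consider a path of $g$-length at most $\delta$. If it stays in $\{s \ge \rho/2\}$, its $g_1$-length is at most $\delta$. If it has a point with $s < \rho/2$, then it is too short to reach $\{s = \rho\}$, so it lies in a single $W_j$. In both cases the values of $F$ at its ends differ by at most $\delta$. Now cut a $g$-shortest path from $x$ to $y$ into $\lceil \dist_g(x,y)/\delta \rceil$ such paths.
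\end{proof}

\subsection{Making a manifold locally nearly two-dimensional}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For $n \le 2$ we can take $g = g_0$. Let $n \ge 3$, and put $k = n-2$ and $\delta = \min(1,\eps/20)$. Take a smooth embedding $\iota : M \to \R^m$, scaled up so that
\begin{equation}
\label{eq:embedding}
|\iota(x) - \iota(y)| \ge \dist_{g_0}(x,y) \qquad \text{for all } x,y \in M.
\end{equation}
Realize $\triangle$ as a regular simplex of inradius $3$ in $\R^k$. Let $t_i$ be the signed distance to the hyperplane of $\partial_i\triangle$, positive inside $\triangle$. The functions $t_0, \ldots, t_k$ are affine and $1$-Lipschitz, and their sum is identically $3(k+1)$. We view them as functions on $\R^N = \R^m \times \R^k$. At every point of $\R^N$, one of them is at least $3$.

\textbf{Step 1: the sets to avoid.} Put $a = \delta/\sqrt N$ and $L_i = a\big(\Z + \frac{i}{k+1}\big)$ for $0 \le i \le k$. Let $D_i \subset \R^N$ be the set of points with at least three coordinates in $L_i$, and let
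\[
C_i = D_i \cap \{t_i \ge 1\}.
\]
These sets are closed. The $L_i$ are pairwise disjoint, so a point of $\bigcap_{i \in T} C_i$ has at least $3|T|$ coordinates in the countable set $\bigcup_i L_i$. Hence Lemma~\ref{lem:disjunction} applies, and the pair $(H(Q),U(Q))$ is $n$-connected for every open $Q \subset \R^N$.

\textbf{Step 2: a map avoiding them.} We construct a continuous map
\begin{equation}
\label{eq:map}
F : M \to \R^N \setminus \bigcup_{i=0}^k C_i
\end{equation}
whose $\R^m$-component differs from $\iota$ by at most $2\delta$.

Triangulate $M$ so that $\diam \iota(\sigma) \le \delta$ for every simplex $\sigma$. Let $Q_\sigma$ be the product of the open $\delta$-neighborhood of $\iota(\sigma)$ with $\R^k$. If $\sigma'$ is a face of $\sigma$, then $H(Q_{\sigma'}) \subset H(Q_\sigma)$ and $U(Q_{\sigma'}) \subset U(Q_\sigma)$. Define
\[
G_0 : M \to H(\R^N), \qquad G_0(x)(v) = (\iota(x), v) \quad \text{for } v \in \triangle.
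\]
The map $G_0(x)$ does belong to $H(\R^N)$, because $t_i = 0$ on the image of $\partial_i\triangle$, while $t_i \ge 1$ on $C_i$. Moreover, $G_0(\sigma) \subset H(Q_\sigma)$.

By induction over the skeleta, we extend $G_0$ to a homotopy $G : M \times [0,1] \to H(\R^N)$ such that, for every simplex $\sigma$,
\[
G(\sigma \times [0,1]) \subset H(Q_\sigma), \qquad G(\sigma \times \{1\}) \subset U(Q_\sigma).
\]
When we come to $\sigma$, the map $G$ is already defined on $(\sigma \times \{0\}) \cup (\partial\sigma \times [0,1])$. This is a disk of dimension $\dim \sigma \le n$. It is mapped to $H(Q_\sigma)$, and its boundary $\partial \sigma \times \{1\}$ is mapped to $U(Q_\sigma)$. By Step~1, this map can be deformed inside $H(Q_\sigma)$ into $U(Q_\sigma)$, relative to the boundary. Such a deformation gives the required extension over $\sigma \times [0,1]$.

Let $F = G(\cdot,1)$, with constant maps identified with their values. Then $F$ avoids all the $C_i$, and the inclusions $F(\sigma) \subset Q_\sigma$ give the bound $2\delta$.

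\textbf{Step 3: the metric.} Consider the compact sets $M_i = \{x \in M : t_i(F(x)) \ge 1\}$. By~\eqref{eq:map}, $F(M_i)$ misses $D_i$. Let $E_{i,0}, E_{i,1}, E_{i,2}$ be the open sets that Lemma~\ref{lem:grid} provides for $D_i$. The connected components of the three sets $F^{-1}(E_{i,c})$ are open, and they cover $M_i$ with multiplicity at most $3$. Choose a finite subfamily $\mathcal W_i$ that still covers $M_i$. Each $W \in \mathcal W_i$ is mapped by $F$ into one component of some $E_{i,c}$, so $\diam F(W) \le \delta$.

Let $g$ be the metric given by Lemma~\ref{lem:shortcuts} for the map $F$ and the family $\mathcal W_0 \cup \ldots \cup \mathcal W_k$. By Lemma~\ref{lem:nerve}, in this metric
\[
\UW_2(M_i) \le 17\delta < \eps \qquad \text{for all } i.
\]

\textbf{Step 4: the estimates.} Given $x \in M$, choose $i$ with $t_i(F(x)) \ge 3$. If $\dist_g(x,y) \le 1$, then $|F(x) - F(y)| \le 1+\delta \le 2$, so $t_i(F(y)) \ge 1$. Hence the unit ball around $x$ lies in $M_i$, which proves (1). By~\eqref{eq:embedding}, Step~2, and Lemma~\ref{lem:shortcuts},
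\[
\dist_{g_0}(x,y) \le |\iota(x) - \iota(y)| \le |F(x) - F(y)| + 4\delta \le \dist_g(x,y) + 5\delta,
\]
which proves (2).

Finally, (2) implies $\UW_{n-1}(M,g) \ge \UW_{n-1}(M,g_0) - \eps$. The width $\UW_{n-1}(M,g_0)$ is positive by the Lebesgue covering lemma, and we can make it as large as we wish by rescaling $g_0$ beforehand.
\end{proof}

\begin{remark}
To obtain small local $1$-width in this way, one would have to avoid sets of codimension $2$. Then $c(\{i\}) = 1$, and the partition of $S$ into singletons leaves only $1$-connectivity in Theorem~\ref{thm:bm}, however large $k$ is. In codimension $3$, each additional facet raises the connectivity by one. Theorem~\ref{thm:betti} shows that no other construction can overcome this difference.
\end{remark}

\section{Open problems}

Proposition~\ref{prop:sharp} shows that Theorem~\ref{thm:betti} has the right order in $\beta$ for each fixed $\eps$. We do not know the right joint dependence on $\beta$ and $\eps$. A count of simplices in the surfaces of~\cite{bb} suggests the following.

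\begin{question}
Under the assumptions of Theorem~\ref{thm:betti}, is $\UW_1(M) \le C\big(\eps + \eps^{3/2}\sqrt\beta\,\big)$ for an absolute constant $C$?
\end{question}

The proof of Theorem~\ref{thm:two} gives no control on the complexity of the metric.

\begin{question}
Let $n \ge 4$. Can a metric on $S^n$ with $\UW_{n-1} \ge 1$, and with all unit balls of $2$-width less than $\eps$, have volume bounded by a polynomial in $1/\eps$?
\end{question}

\end{document}
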